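\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\EE{\mathbb{E}}
\def\HH{\mathbb{H}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\ee{\mathbf{e}}
\def\lev{\mathrm{lev}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Abelian fivefolds of type $(1,1,1,1,3)$]
{The uniruledness of the moduli space of abelian fivefolds of type $(1,1,1,1,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that complex abelian fivefolds with a polarization of type $(1,1,1,1,3)$ have a uniruled moduli space, with or without canonical level structure. This follows from the lower bound $224/37$ for the slope of paramodular forms of degree $5$ and level $3$.
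\end{abstract}

\maketitle

Let $\cA_g(d_1,\ldots,d_g)$ be the moduli space of complex abelian varieties of dimension $g$ with a polarization of type $(d_1,\ldots,d_g)$. For principal polarizations, the Kodaira dimension is now known for every $g$. The space $\cA_g$ is unirational for $g\leq 5$, see \cite{Cl,Do}, and of general type for $g\geq 7$ by work of Tai, Freitag and Mumford, see \cite{Ta1,Mu}. Dittmann, Salvati Manni and Scheithauer \cite{DSS} constructed a pluricanonical form on $\cA_6$, and Wang \cite{Wa} recently showed that $\cA_6$ has Kodaira dimension zero.

\vskip 4pt

For other polarizations, most of what is known concerns abelian surfaces. Gross and Popescu \cite{GP} parametrized $\cA_2(1,d)$ for a number of small values of $d$, while Gritsenko \cite{Gr} proved that $\cA_2(1,d)$ is not uniruled for $d\geq 13$, with at most eight exceptions. At the other extreme, Tai \cite{Ta2} showed that all the spaces $\cA_g(d_1,\ldots,d_g)$ are of general type when $g\geq 16$. In between, Prym constructions give the unirationality of $\cA_3(1,1,2)$ and $\cA_3(1,1,3)$, see \cite{Ka}, and that of $\cA_4(1,2,2,2)$, see \cite{BCV}. The construction in \cite{Ka} uses covers of elliptic curves. These depend on only $2g$ moduli, so they cannot reach a general abelian variety of dimension $g\geq 4$.

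We write $\cA:=\cA_5(1,1,1,1,3)$. Let $\cA^{\lev}\to\cA$ be the finite cover given by a canonical level structure, that is, a symplectic basis of the kernel $(\ZZ/3)^2$ of the polarization. Our main result is the following:

\begin{theorem}\label{thm:main}
The $15$-dimensional moduli spaces $\cA$ and $\cA^{\lev}$ are uniruled.
\end{theorem}

By the duality in \cite{BL}, the same holds for $\cA_5(1,3,3,3,3)$. We are not aware of a published result giving negative Kodaira dimension in dimension $g\geq 5$ for a type which is not a multiple of the principal one. We do not know whether $\cA$ is unirational.

\vskip 4pt

Pluricanonical forms on $\cA$ are given by paramodular forms of degree $5$ and level $3$. For such a form $F=\sum_T a(T)\exp(2\pi i\tr TZ)\neq 0$, set
$$m(F):=\min\{T_{11}: a(T)\neq 0\}.$$
This is the vanishing order of $F$ along the boundary divisor lying over $\cA_4(1,1,1,3)$. The \emph{slope} of $F$ is its weight divided by $m(F)$. The canonical class has slope $6$, so Theorem \ref{thm:main} is a consequence of \cite{BDPP} and of the next result.

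\begin{theorem}\label{thm:slope}
Every non-zero paramodular form $F$ of degree $5$, level $3$ and weight $k$ satisfies
$$k\geq \frac{224}{37}\, m(F)=\Bigl(6+\frac{2}{37}\Bigr)m(F).$$
\end{theorem}

The proof takes place on the other boundary divisor of $\cA$, which lies over $\cA_4$. Put $m:=m(F)$ and let $n$ be the vanishing order of $F$ along this second divisor. The leading Fourier--Jacobi coefficient of $F$ is a Jacobi form of index $3n$. We divide it by the largest possible power $J^t$ of the Schottky form and restrict the quotient to the universal Jacobian of genus $4$. Let $\nu$ be the multiplicity of this restriction along the points of order $3$. We bound $\nu$ from both sides by means of two pencils of curves of genus $4$.

\vskip 4pt

The first pencil sweeps the moduli space $\cR_{4,3}$ of pairs $(C,\eta)$, with $\eta\in\Pic^0(C)$ of order $3$. We take a $K3$ surface of degree $8$ in $\PP^5$ with a $3$-divisible set of six cusps, and a pencil of hyperplanes tangent to it at a general point. After resolving that point, the hyperplane sections form a genus $4$ fibration with $23$ irreducible singular fibres and $6$ triangles. This leads to the inequality
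\begin{equation}\label{eq:first}
5(k-8t)+\nu\ \geq\ 23(m-t)+6(n-3t).
\end{equation}
The second pencil sweeps the universal Jacobian. It consists of quadric sections of a cubic surface, and by a theorem of Bauer and Verra \cite{BV} it can be chosen to meet $\cR_{4,3}$. It gives
\begin{equation}\label{eq:second}
4(k-8t)+6n\ \geq\ 33(m-t)+\nu.
\end{equation}
Both $\nu$ and $n$ cancel in the sum of (\ref{eq:first}) and (\ref{eq:second}), and Theorem \ref{thm:slope} then follows from the elementary bound $8t\leq k$.

\vskip 4pt

Rational curves sweeping a divisor are used in \cite{FV1} to bound the slope of $\cA_6$, and in \cite{FV2}, together with \cite{BDPP}, to prove uniruledness. Forced multiplicities of a leading Fourier--Jacobi coefficient also appear in Wang's determination of the slope of $\cA_6$ \cite{Wa}. The relation between $K3$ surfaces with six cusps and level $3$ curves was studied by Garbagnati and Verra \cite{GV}, who showed that their smooth hyperplane sections of genus $4$ do not fill up $\cR_{4,3}$. Nodal sections do, in analogy with the results of \cite{FKPS} for curves without level structure.

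\section{Paramodular forms of level $3$}\label{sec:forms}

In this section we attach the integers $n$, $t$ and $\nu$ to a paramodular form and estimate its leading Fourier--Jacobi coefficient along degenerating curves. We write $\ee(x):=\exp(2\pi ix)$ and $T[v]:=v^{\top}Tv$, and we denote by $\HH_g$ the Siegel upper half space.

\vskip 4pt

The standard symplectic form on $\QQ^{10}$ has type $(1,1,1,1,3)$ on the lattice of column vectors $\Lambda:=\ZZ^9\oplus 3\ZZ$. The \emph{paramodular group} $\Gamma$ is the stabilizer of $\Lambda$ in $\Sp_{10}(\QQ)$, and $\Gamma^{\lev}$ is the normal subgroup acting trivially on $\Lambda^{\vee}/\Lambda$. Then $\cA=\Gamma\backslash\HH_5$ and $\cA^{\lev}=\Gamma^{\lev}\backslash\HH_5$. A \emph{paramodular form} is a holomorphic Siegel modular form for $\Gamma$.

The group $\Gamma$ contains the translations $Z\mapsto Z+B$, where $B$ is symmetric, $B_{55}\in\frac13\ZZ$ and all other entries are integers. It also contains the maps $Z\mapsto UZU^{\top}$, where $U\in GL_5(\ZZ)$ and $(U^{\top})^{-1}$ preserves $\ZZ^4\oplus 3\ZZ$. The translation $Z_{11}\mapsto Z_{11}+1$ belongs to $\Gamma^{\lev}$.

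\vskip 4pt

We fix a non-zero paramodular form $F=\sum_T a(T)\,\ee(\tr TZ)$ of weight $k$. The sum runs over positive semidefinite half-integral matrices $T$ with $3\mid T_{55}$. Define integers $m,n\geq 0$ by
$$m:=\min\{T_{11}:a(T)\neq 0\}\quad\mbox{and}\quad 3n:=\min\{T_{55}:a(T)\neq 0\}.$$

\begin{lemma}\label{lem:support}
If $a(T)\neq 0$ and $v=(1,0,0,0,\pm\frac13)^{\top}$, then $T[v]\geq \frac n3$.
\end{lemma}

\begin{proof}
Let $U$ be obtained from the identity matrix by replacing its last column with $3v$. Then $(U^{\top})^{-1}$ fixes the first four coordinates and sends $x_5$ to $\pm(x_5-3x_1)$, so it preserves $\ZZ^4\oplus3\ZZ$. Hence $a(U^{\top}TU)=\pm a(T)\neq 0$, and $9T[v]=(U^{\top}TU)_{55}\geq 3n$.
\end{proof}

\subsection{The leading Fourier--Jacobi coefficient}
Write $Z=\left(\begin{smallmatrix}\tau&z\\ z^{\top}&\tau'\end{smallmatrix}\right)$ with $\tau\in\HH_4$ and $z\in\CC^4$. Let $\phi(\tau,z)\neq 0$ be the coefficient of $\ee(3n\tau')$ in $F$. Since $\Gamma$ contains the integral Jacobi group of degree $4$, the function $\phi$ is a Jacobi form of weight $k$ and index $M:=3n$ for the full group $\Sp_8(\ZZ)$. We refer to \cite{Zi} for the formalism of Jacobi forms.

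Geometrically, $\phi$ is a section of $\lambda^{k}\otimes\cL^{M}$ on the universal principally polarized abelian fourfold. Here $\lambda$ is the determinant of the Hodge bundle $\EE$, and $\cL$ is the line bundle which is trivial along the zero section and restricts to $\OO(\Theta+[-1]^*\Theta)$ on each fibre. Its factor of automorphy for $z\mapsto z+\tau l+l'$ is $\ee(-\tau[l]-2l^{\top}z)$.

For $\xi=(\alpha,\beta)\in\QQ^4\times\QQ^4$ and a function $h$ obeying the Jacobi transformation laws of index $M$, put
$$(h|\xi)(\tau,w):=\ee\bigl(M(\tau[\alpha]+2\alpha^{\top}w+\alpha^{\top}\beta)\bigr)\,h(\tau,w+\tau\alpha+\beta).$$
The slash action of $\Sp_8(\ZZ)$ permutes the functions $h|\xi$ according to its linear action on $\xi$. Adding $\xi_0\in\ZZ^8$ to $\xi$ multiplies $h|\xi$ by $\ee(\pm M\langle\xi_0,\xi\rangle)$, where $\langle\ ,\ \rangle$ is the symplectic form. As $3\mid M$, for $\xi\in\frac13\ZZ^8$ the function $h|\xi$ depends only on $\xi$ modulo $\ZZ^8$.

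\vskip 4pt

Let $J$ be the Schottky form. It has weight $8$ and vanishes to order exactly $1$ along the boundary of $\cA_4$. Its divisor in $\cA_4$ is reduced and irreducible, and equals the closure of the locus of Jacobians \cite{Ig}. Let $t\geq 0$ be the largest integer such that
$$\psi:=\phi/J^t$$
is holomorphic on $\HH_4\times\CC^4$. Then $\psi$ obeys the Jacobi transformation laws of weight $k-8t$ and index $3n$, and it does not vanish identically on the universal Jacobian of genus $4$.

\begin{lemma}\label{lem:t}
One has $8t\leq k$.
\end{lemma}

\begin{proof}
Torsion points are dense in an abelian variety, so there exists $\xi\in\QQ^8$ such that $(\psi|\xi)(\tau,0)$ is not identically zero. This is a holomorphic modular form of degree $4$ and weight $k-8t$ for a congruence subgroup. Its weight is therefore non-negative.
\end{proof}

\subsection{Restriction to Jacobians}
We regard $\cR_{4,3}$ as a stack, finite and \'etale over the moduli stack of smooth curves of genus $4$. It is irreducible of dimension $9$, because $\Sp_8(\ZZ)$ acts transitively on the non-zero vectors of $(\ZZ/3)^8$.

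Let $\nu\geq 0$ be the minimum of the vanishing orders of $w\mapsto(\psi|\xi)(\tau,w)$ at $w=0$, where $\tau$ runs over the period matrices of smooth curves and $\xi\in\frac13\ZZ^8\setminus\ZZ^8$. It is finite by the choice of $t$.

Consider the homogeneous part of degree $\nu$ in the Taylor expansion of $\psi|\xi$ in $w$. Linear forms in $w$ are elements of the Hodge bundle. The exponential factor in the action of $\Sp_8(\ZZ)$ equals $1$ at $w=0$, and over Jacobians all Taylor terms of degree less than $\nu$ vanish. So these homogeneous parts define a non-zero holomorphic section
\begin{equation}\label{eq:P}
P\in H^0\bigl(\cR_{4,3},\,\lambda^{k-8t}\otimes\Sym^{\nu}\EE\bigr).
\end{equation}

Now let $f\colon Y\to\PP^1$ be a semistable fibration of genus $4$ with $Y$ smooth. We say that a fibre has \emph{type $r$} if it has $r$ nodes and its stable model is irreducible with one node. Let $s$ be a local coordinate centred at such a fibre. On a nearby smooth fibre, choose a symplectic basis of homology whose first $a$-cycle is the vanishing cycle. The period matrix $\tau(s)$ then has the following standard description, see \cite[Chapter III]{Fa}. The function $\tau_{11}(s)-\frac{r}{2\pi i}\log s$ and all the other entries extend holomorphically over $s=0$, and the lower $3\times3$ block tends to a point of $\HH_3$. The normalized differentials, which correspond to the coordinates of $\CC^4$, form a frame of $\EE=f_*\omega_f$ at $s=0$.

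\begin{lemma}\label{lem:orders}
Near a fibre of type $r$, for $\xi=(\alpha,\beta)\in\frac13\ZZ^8$ one has, uniformly for bounded $w$,
$$(\psi|\xi)(\tau(s),w)=\begin{cases}O\bigl(|s|^{r(m-t)}\bigr)&\mbox{if }\alpha_1\in\ZZ,\\[2pt] O\bigl(|s|^{r(n/3-t)}\bigr)&\mbox{if }\alpha_1\notin\ZZ.\end{cases}$$
The same estimates hold for the Taylor coefficients in $w$.
\end{lemma}

\begin{proof}
We may assume $\alpha_1\in\{0,\pm\frac13\}$. Put $u:=\ee(\tau_{11}/3)$ and $v:=(1,0,0,0,\alpha_1)^{\top}$. We use $u$, the remaining entries of $\tau$, and $w$ as coordinates. The term of $\phi|\xi$ indexed by $T$ contains $u$ to the integral power $3T[v]$. Hence $\phi|\xi=u^c\phi_1$, with $\phi_1$ holomorphic across $u=0$. Here $c=3m$ if $\alpha_1=0$, while $c=n$ otherwise, by Lemma \ref{lem:support}.

We also have $J=u^3J_1$, where $J_1$ is holomorphic and does not vanish identically on $u=0$. The quotient $\phi_1/J_1^t$ is holomorphic where $u\neq 0$, because $\psi$ is, and also where $J_1\neq 0$. The remaining locus has codimension at least two, so the quotient is holomorphic there as well. Thus $\psi|\xi$ equals $u^{c-3t}$ times a holomorphic function. Along the family, $|u|$ is comparable to $|s|^{r/3}$. This proves the first statement, and the second follows from the Cauchy estimates.
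\end{proof}

The point $\tau\alpha+\beta$ of the Jacobian corresponds to a character of the first homology group, whose value on the vanishing cycle is $\ee(\pm\alpha_1)$. The first case of Lemma \ref{lem:orders} thus occurs exactly when this character is trivial on the vanishing cycle.

\section{$K3$ surfaces with six cusps and the moduli space $\cR_{4,3}$}\label{sec:k3}

We now construct a pencil sweeping $\cR_{4,3}$ and prove (\ref{eq:first}). We begin with the lattice theory of the surfaces involved, see also \cite{GV}.

\vskip 4pt

For $i=1,\ldots,6$, let $A_i,B_i$ be the standard basis of the $i$-th summand of $A_2(-1)^{\oplus 6}$, so that $A_i^2=B_i^2=-2$ and $A_i\cdot B_i=1$. Set
$$\epsilon_1:=\frac13\sum_{i=1}^6(2A_i+B_i)\quad\mbox{and}\quad\epsilon_2:=\frac13\sum_{i=1}^6(A_i+2B_i).$$
Then $\epsilon_1^2=\epsilon_2^2=-4$ and $\epsilon_1\cdot\epsilon_2=-2$. Adjoining these classes gives an even overlattice $\mathfrak M$ of index $3$. Vectors in its two non-trivial cosets have square at most $-4$, so all roots of $\mathfrak M$ lie in $A_2(-1)^{\oplus 6}$.

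Consider the orthogonal sum $\ZZ H\oplus\mathfrak M$ with $H^2=8$. It has signature $(1,12)$ and its discriminant group is generated by four elements, so it embeds primitively in the $K3$ lattice \cite[Corollary 1.12.3]{Ni}. We obtain a $7$-dimensional family of $K3$ surfaces, whose very general member $S$ satisfies
$$\Pic(S)=\ZZ H\oplus\mathfrak M.$$
Applying reflections, we may assume that $H$ is nef and that the $A_i$ and $B_i$ are the irreducible curves orthogonal to $H$. We call them \emph{exceptional}. Any other irreducible curve on $S$ has class
\begin{equation}\label{eq:curves}
aH-\mu,\quad\mbox{where } a\geq 1,\ \ \mu\in\mathfrak M\ \mbox{ and }\ -\mu^2\leq 8a^2+2.
\end{equation}
In particular, an effective divisor of $H$-degree $8$ is the sum of a single integral curve and of exceptional curves. We put $H_j:=H-\epsilon_j$ for $j=1,2$, so that $H_j^2=4$.

\begin{lemma}\label{lem:models}
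For $S$ as above, the following hold.
\begin{enumerate}
\item The system $|H|$ maps $S$ birationally onto an intersection of three quadrics $\overline S\subseteq\PP^5$, contracting each $A_i+B_i$ to a cusp. The surface $\overline S$ contains no line.
\item The class $H_j$ is nef and defines a birational morphism onto a normal quartic in $\PP^3$.
\item The line bundles $-\epsilon_1$, $-\epsilon_2$, $H_2-H_1$ and $H_2-2H_1$ have no cohomology. The class $H-\sum(A_i+B_i)$ is not effective.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $H$ is primitive and all $H$-degrees are multiples of $8$. So (1) follows from the results of Saint-Donat \cite{SD}.

For a curve as in (\ref{eq:curves}), the Cauchy--Schwarz inequality gives
$$(aH-\mu)\cdot H_j\geq 8a-2\sqrt{-\mu^2}\geq 8a-2\sqrt{8a^2+2}>0.$$
The degree of $H_j$ on an exceptional curve is $0$ or $1$, hence $H_j$ is nef. For an elliptic curve one has $-\mu^2=8a^2$, so its $H_j$-degree is at least $(8-\sqrt{32})a>2$. Now (2) follows from \cite{SD}.

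The four classes in (3) have square $-4$, hence Euler characteristic zero. It suffices to show that neither they nor their negatives are effective. The first three are orthogonal to $H$ and are not integral combinations of exceptional curves, which settles their case. The fourth equals $\sum A_i-H$ and has negative $H$-degree. Suppose $H-\sum A_i$ were effective. Its non-exceptional component would have class $H-\Delta$, where $\Delta\in A_2(-1)^{\oplus6}$ is non-zero in each of the six summands. Then $(H-\Delta)^2\leq 8-12<-2$, which is impossible. It follows that $H-\sum(A_i+B_i)$ is not effective either.
\end{proof}

A curve $C'\in|H|$ disjoint from the exceptional curves is integral of arithmetic genus $5$. The bundle $\eta':=\OO_{C'}(\epsilon_1)$ satisfies $\eta'^{\,3}\cong\OO_{C'}$, and its inverse is $\OO_{C'}(\epsilon_2)$.

\begin{lemma}\label{lem:recover}
The pair $(C',\eta')$ determines the triple $(S,C',\epsilon_1)$ up to isomorphism.
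\end{lemma}

\begin{proof}
Let $\varphi\colon S\to\PP^3$ be given by $|H_1|$, and put $\mathcal F:=\varphi_*\OO_S(H_2)$. Since $H_2$ is nef, $R^1\varphi_*\OO_S(H_2)=0$. By Lemma \ref{lem:models}(3), the sheaves $\mathcal F(-1)$ and $\mathcal F(-2)$ have no cohomology, that is, $\mathcal F$ is an Ulrich sheaf on $\varphi(S)$. By \cite[Proposition 2.1]{ES} it has a linear resolution
$$0\longrightarrow W\otimes\OO_{\PP^3}(-1)\longrightarrow H^0(S,H_2)\otimes\OO_{\PP^3}\longrightarrow\mathcal F\longrightarrow 0,$$
where $W$ is the kernel of $H^0(S,H_1)\otimes H^0(S,H_2)\to H^0(S,H_1+H_2)$. The determinant of this $4\times4$ matrix is the equation of $\varphi(S)$.

By Lemma \ref{lem:models}(3) again, restriction to $C'$ is bijective on $H^0(S,H_j)$ and injective on $H^0(S,H_1+H_2)$. Therefore $W$ is the kernel of the multiplication map
$$H^0(C',\omega_{C'}\otimes\eta'^{-1})\otimes H^0(C',\omega_{C'}\otimes\eta')\longrightarrow H^0(C',\omega_{C'}^{2}).$$
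So $(C',\eta')$ determines the quartic $\varphi(S)$ and the curve $\varphi(C')$ on it. The surface $S$ is the minimal resolution of this quartic, $C'$ is the strict transform of $\varphi(C')$, and $\epsilon_1=C'-H_1$.
\end{proof}

\subsection{A pencil of tangent hyperplane sections}
Let $o\in S$ be a general point and let $\widetilde S$ be the blow-up of $S$ at $o$, with $(-1)$-curve $E$. The hyperplanes containing the tangent plane $T_o\overline S$ define a net
$$\mathcal N_o:=|H-2E|.$$
The three quadrics defining $\overline S$ restrict on $T_o\overline S$ to cones with vertex $o$, that is, to binary quadratic forms. These forms have no common root, since $\overline S$ contains no line. They also span the second fundamental form at $o$, which is the restriction of $\mathcal N_o$ to $E$. It follows that $\mathcal N_o$ is base point free and that at most one of its members contains $E$.

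A general $C\in\mathcal N_o$ is thus a smooth irreducible curve with $C^2=4$ and $K_{\widetilde S}\cdot C=2$, hence of genus $4$. It is disjoint from the $A_i$ and $B_i$ and meets $E$ at two distinct points $x,x'$. Its image $C'\subseteq S$ is the nodal curve obtained by identifying $x$ and $x'$. We put $\eta_C:=\OO_C(\epsilon_1)$.

Let $R\subseteq\mathcal N_o$ be a general pencil. Blowing up its base points $y_1,\ldots,y_4$, we obtain a fibration $f\colon Y\to\PP^1$.

\begin{theorem}\label{thm:k3pencil}
The fibration $f$ is semistable and has the following properties.
\begin{enumerate}
\item Its singular fibres are $23$ fibres of type $1$ and $6$ fibres of type $3$.
\item On each smooth fibre $C$, the bundle $\eta_C$ has order $3$. Its character is trivial on the vanishing cycle of a fibre of type $1$, and non-trivial on that of a fibre of type $3$.
\item The Hodge bundle has a subbundle $\cW\cong\OO_{\PP^1}(2)$ with $\EE/\cW\cong\OO_{\PP^1}(1)^{\oplus3}$.
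\item As $S$, $o$, $R$ and the smooth fibre $C$ vary, the triples $(C,\eta_C,\cW_C)$ do not lie in a proper closed analytic subset of the bundle $\PP(\EE)\to\cR_{4,3}$ of lines in $H^0(C,\omega_C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use the following standard fact, see \cite[Chapter XXI, \S9]{ACG}. Suppose an integral curve is the general member of a $d$-dimensional family of curves on a $K3$ surface. If $G$ is its normalization and $Q$ is the ramification divisor of the map from $G$ to the surface, then $d\leq h^0(G,\omega_G(-Q))$. In particular, if $d=3$ then $g(G)\geq3$, and $g(G)=3$ forces $Q=0$.

Let $\Sigma\subseteq\mathcal N_o$ be a one-dimensional component of the locus of singular members. The non-exceptional component of the hyperplane section corresponding to a point of $\Sigma$ is singular at $o$, and it has only finitely many singular points. So, as $o$ varies, these integral curves form a $3$-dimensional family. The fact above therefore applies to the general point of $\Sigma$.

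The members of $\mathcal N_o$ containing $A_i+B_i$ form a line $\ell_i$. If $\Sigma$ is none of these lines, its general member is an integral singular curve of arithmetic genus $4$. It has geometric genus $3$ and is immersed, hence it has exactly one node.

The general member of $\ell_i$ has the form $C_i+\Delta$, where $C_i$ is integral and $\Delta\geq A_i+B_i$ is a sum of exceptional curves. Then $p_a(C_i)=4+\Delta^2/2\leq 3$. It follows that $\Delta=A_i+B_i$ and that $C_i$ is smooth of genus $3$, with $C_i\cdot A_i=C_i\cdot B_i=1$. In particular, the six lines $\ell_i$ are distinct.

We claim that $C_i$ misses the point $A_i\cap B_i$. The maximal ideal of the cusp pulls back to $\OO_S(-A_i-B_i)$, so the members of $|H-A_i-B_i|$ through this point form a linear system of dimension $3$. If the claim failed, this system would contain a pencil of curves singular at the general point $o$. The associated map $S\dashrightarrow\PP^3$ would then have differential of rank at most $1$, and its image would be a non-degenerate curve. The general member of the system would have at least three moving components, contradicting (\ref{eq:curves}).

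Thus $C_i+A_i+B_i$ is a fibre of type $3$. The general pencil $R$ has six such fibres, and its other singular fibres have type $1$. Since $c_2(Y)=24+5=29$, the fibres of $f$ have $29+4\cdot3=41$ nodes in total. This leaves $41-18=23$ fibres of type $1$.

\vskip 3pt

(2) The relation $3\epsilon_1=\sum(2A_i+B_i)$ defines a cyclic triple cover of $Y$ branched exactly along the curves $A_i$ and $B_i$. On a smooth fibre it restricts to the cover given by $\eta_C$. The vanishing cycle of a fibre of type $1$ is contractible in the complement of the branch locus, so its monodromy is trivial. The vanishing cycle at the node $C_i\cap A_i$ winds once around $A_i$, so its monodromy is non-trivial. In particular $\eta_C\not\cong\OO_C$.

\vskip 3pt

(3) The rank $4$ bundle $\EE(-2)=f_*\omega_Y$ has $h^0=p_g(Y)=1$. It has $h^1=0$, because $H^1(Y,\omega_Y)=0$. Hence $\EE(-2)\cong\OO\oplus\OO(-1)^{\oplus3}$. The summand $\cW$ is generated by the holomorphic $2$-form of $Y$. Therefore the line $\cW_C\subseteq H^0(C,\omega_C)$ corresponds to the canonical divisor
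\begin{equation}\label{eq:candiv}
K_Y|_C=x+x'+y_1+\cdots+y_4.
\end{equation}

\vskip 3pt

(4) The data $(S,o,C,R)$ depend on $7+2+2+1=12$ moduli, and $\PP(\EE)$ is irreducible of dimension $9+3=12$. So it suffices to show that $(C,\eta_C,\cW_C)$ determines these data up to finitely many choices. By (\ref{eq:candiv}), there are finitely many possibilities for $\{x,x'\}$, hence for the nodal curve $C'$. There are finitely many $3$-torsion line bundles $\eta'$ on $C'$. Lemma \ref{lem:recover} then recovers $S$ and the curve $C'\subseteq S$, whose node is $o$. Finally, $R$ is the pencil of members of $\mathcal N_o$ through $y_1,\ldots,y_4$.
\end{proof}

\begin{corollary}\label{cor:first}
One has $5(k-8t)+\nu\geq 23(m-t)+6(n-3t)$.
\end{corollary}

\begin{proof}
At a general point $(C,\eta)$, the section $P$ in (\ref{eq:P}) is a non-zero polynomial, so it has only finitely many linear factors up to scalars. The points $(C,\eta,\ell)\in\PP(\EE)$ at which $P$ maps to zero in $\Sym^{\nu}\bigl(H^0(C,\omega_C)/\ell\bigr)$ therefore form a proper closed analytic subset. By Theorem \ref{thm:k3pencil}(4), we can choose the pencil so that, away from the singular fibres, $P$ induces a non-zero holomorphic section of
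$$\lambda^{k-8t}\otimes\Sym^{\nu}(\EE/\cW).$$
By Theorem \ref{thm:k3pencil}(3), this bundle is a direct sum of line bundles of degree $5(k-8t)+\nu$ on $\PP^1$. By Lemma \ref{lem:orders} and Theorem \ref{thm:k3pencil}(2), the section is meromorphic, of order at least $m-t$ at each fibre of type $1$ and of order at least $n-3t$ at each fibre of type $3$. These orders are allowed to be negative. Summing the orders of a non-zero component of the section gives the inequality.
\end{proof}

\section{Cubic surfaces and the uniruledness of $\cA$}\label{sec:cubic}

We turn to the upper bound (\ref{eq:second}) for $\nu$. Let $X$ be the blow-up of $\PP^2$ at six general points, let $L$ be the pull-back of a line, and put
$$D:=-K_X-L,\quad\mbox{so that}\quad D\cdot K_X=0\ \mbox{ and }\ D^2=-2.$$
A smooth curve $C\in|-2K_X|\cong\PP^9$ is a quadric section of the cubic surface $X$, hence a canonical curve of genus $4$. The bundle $\OO_C(D)$ has degree zero. We need the following result, see \cite[Introduction and Section 2]{BV}.

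\begin{theorem}[Bauer--Verra]\label{thm:BV}
The bundle $\OO_C(D)$ is non-trivial for every $C\in|-2K_X|$. For general $(X,L)$, the smooth curves $C\in|-2K_X|$ for which $\OO_C(D)$ has order $3$ form a non-empty family, of dimension $5$.
\end{theorem}

The triples $(X,L,C)$ depend on $4+9=13$ moduli. A general one is determined by the pair $(C,\OO_C(D))$. Indeed, the complete linear system $|\omega_C(-D)|=|\OO_C(L)|$ maps $C$ onto a plane sextic, and $X$ is the blow-up of $\PP^2$ at the six nodes of this sextic. So these pairs dominate the universal Jacobian of genus $4$, which is irreducible of dimension $13$.

We may thus fix a general pair $(X,L)$ such that $\psi$ does not vanish at $(C,\OO_C(D))$ for general $C\in|-2K_X|$. By Theorem \ref{thm:BV}, there is a smooth curve $C_0\in|-2K_X|$ such that $\OO_{C_0}(D)$ has order $3$. Consider the pencil spanned by $C_0$ and a general member of $|-2K_X|$. Since $C_0$ lies outside the discriminant, this is a Lefschetz pencil. Its singular members are irreducible, because a disconnecting node would be a base point of the dualizing sheaf $\OO_C(-K_X)$.

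Blowing up the $12$ base points, we obtain a fibration $f'\colon Y'\to\PP^1$ with $\chi(\OO_{Y'})=1$ and $c_2(Y')=21$. Its singular fibres have type $1$, and
\begin{equation}\label{eq:cubicnumbers}
\deg\lambda=1+3=4,\qquad \#\{\mbox{singular fibres}\}=21+4\cdot3=33.
\end{equation}

\begin{theorem}\label{thm:second}
One has $4(k-8t)+6n\geq 33(m-t)+\nu$.
\end{theorem}

\begin{proof}
Let $\mathcal G:=\Pic^0(Y'/\PP^1)$. This is a semi-abelian scheme with irreducible fibres, and $D$ defines a section $\sigma\colon\PP^1\to\mathcal G$. Over a small disc $V$ around a singular fibre, $\mathcal G$ is the quotient of $V\times\CC^4$ by the periods. The factors of automorphy of index $1$ descend the trivial bundle on $V\times\CC^4$. They define the usual algebraic extension of $\cL$ to $\mathcal G$, which is trivial along the zero section, cf.\ \cite[\S1]{Mu}.

We first check that $\deg\sigma^*\cL=2$, which is the usual formula for the N\'eron--Tate height. As $f'$ has a section, there is a Poincar\'e bundle $\mathcal P$ on $Y'\times_{\PP^1}\mathcal G$. The inverse Deligne pairing $\langle\mathcal P,\mathcal P\rangle^{-1}$, see \cite[Chapter XIII, \S5]{ACG}, is a line bundle on $\mathcal G$. It is trivial along the zero section and restricts to $\OO(\Theta+[-1]^*\Theta)$ on the Jacobians of the smooth fibres. All fibres of $\mathcal G$ are reduced and irreducible, so this bundle differs from $\cL$ by a pull-back from $\PP^1$. Restricting to the zero section shows that the two are isomorphic. Hence $\deg\sigma^*\cL=-D^2=2$.

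Away from the singular fibres, $\sigma^*\psi$ is a non-zero holomorphic section of $\lambda^{k-8t}\otimes\sigma^*\cL^{3n}$. By (\ref{eq:cubicnumbers}), this line bundle has degree $4(k-8t)+6n$. Near a singular fibre, $\sigma$ lifts to a holomorphic map $z\colon V\to\CC^4$, and in a local frame $\sigma^*\psi$ is the function $\psi(\tau(s),z(s))$. By Lemma \ref{lem:orders} with $\xi=0$, it has order at least $m-t$ at each of the $33$ singular fibres.

Finally, let $s$ be a local coordinate centred at the smooth fibre $C_0$. There we can write a lift of $\sigma$ as
$$z(s)=\tau(s)\alpha+\beta+w(s),\quad\mbox{with } \xi=(\alpha,\beta)\in\tfrac13\ZZ^8\setminus\ZZ^8\ \mbox{ and }\ w(0)=0.$$
Up to a unit, $\sigma^*\psi$ equals $(\psi|\xi)(\tau(s),w(s))$. By the definition of $\nu$, for \emph{every} small $s$ the Taylor series of $(\psi|\xi)(\tau(s),w)$ in $w$ has no terms of degree less than $\nu$. So $\sigma^*\psi$ vanishes to order at least $\nu$ at $s=0$. Summing the orders of $\sigma^*\psi$ gives the result.
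\end{proof}

\vskip 4pt

\noindent\emph{Proof of Theorem \ref{thm:slope}.} Adding the inequalities in Corollary \ref{cor:first} and Theorem \ref{thm:second}, we find
$$9(k-8t)\geq 56(m-t)-18t,\quad\mbox{that is,}\quad 9k+2t\geq 56m.$$
By Lemma \ref{lem:t} we have $2t\leq k/4$. Therefore $37k\geq 224m$. \hfill$\Box$

\vskip 6pt

\noindent\emph{Proof of Theorem \ref{thm:main}.} Since $\cA^{\lev}\to\cA$ is finite and surjective, it suffices to treat $\cA^{\lev}$. Embed its Satake compactification in a projective space by modular forms $f_0,\ldots,f_r$ for $\Gamma^{\lev}$, of some weight $k_0$. Let $\widetilde{\cA}$ be a projective resolution of this compactification, and let $N$ be the pull-back of the hyperplane class, which is big.

Suppose that $\widetilde{\cA}$ is not uniruled. By \cite{BDPP}, the class $K_{\widetilde{\cA}}$ is pseudo-effective, so $jK_{\widetilde{\cA}}+N$ is big for every $j\geq1$. Fix $j$, and choose $\ell\geq1$ such that $\ell(jK_{\widetilde{\cA}}+N)$ has a non-zero section. On the open set $f_i\neq0$, this section has the form $f_i^{\ell}\omega_i$, where $\omega_i$ is a regular $\ell j$-canonical form.

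Holomorphic pluricanonical forms remain holomorphic under pull-back by meromorphic maps between manifolds of the same dimension. Hence $\omega_i$ pulls back to $h_i\,(dZ)^{\otimes\ell j}$ on $\HH_5$, where $dZ=\bigwedge_{a\leq b}dZ_{ab}$ and $h_i$ is holomorphic on $f_i\neq0$. The functions $f_i^{\ell}h_i$ glue to a non-zero modular form $F_0$ for $\Gamma^{\lev}$, of weight $\ell(6j+k_0)$.

Let $\gamma\in\Gamma$ and put $q:=\ee(Z_{11})$. Since $\Gamma^{\lev}$ is normal in $\Gamma$, the composite of $\gamma$ with $\HH_5\to\cA^{\lev}$ is invariant under $Z_{11}\mapsto Z_{11}+1$. It extends holomorphically across $q=0$ as a map to the Satake compactification, hence meromorphically as a map to $\widetilde{\cA}$. Near a given point of $q=0$, the image lies in one of the open sets $f_i\neq0$. There the pull-back of $\omega_i$ is holomorphic, and so is the modular form $f_i|\gamma$. As $dZ$ has a simple pole along $q=0$, it follows that $F_0|\gamma$ is divisible by $q^{\ell j}$.

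Let $d:=[\Gamma:\Gamma^{\lev}]$. The product
$$F:=\prod_{\gamma\in\Gamma^{\lev}\backslash\Gamma}F_0|\gamma$$
is a non-zero paramodular form of weight $d\ell(6j+k_0)$ with $m(F)\geq d\ell j$. Theorem \ref{thm:slope} gives $37(6j+k_0)\geq 224j$, that is, $2j\leq 37k_0$. This fails for large $j$. Hence $\widetilde{\cA}$ is uniruled. \hfill$\Box$

\end{document}
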